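\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fbar}{\overline{F}}

\title{\Large\bf A Short Proof of the Constant Gap for Fading Broadcast
Channels with Receiver State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When only the receivers know the fading, the Gaussian broadcast channel is
in general not degraded. Tse and Yates located its capacity region to within
6.386 bits/s/Hz per user for all fading distributions, after solving a
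layered erasure model exactly. We give a short proof of both results, for any
number of users. One converse, built from Fano's inequality and the chain
rule, serves both channels. One entropy estimate then shows that binary
expansion signaling comes within 1.596 bits/s/Hz per user of the outer bound.
With the hard-decision receivers of Tse and Yates, the same argument gives
6.336 bits/s/Hz, which recovers their theorem for their own scheme.
\end{abstract}

\section{Introduction}

A broadcast channel (BC) carries independent messages from one sender to
several receivers. The scalar Gaussian BC is solved when its gains are fixed
\cite{Cover,Bergmans}, and also when they fade and every terminal knows them
\cite{LiGoldsmith}. In both cases the sender can rank the receivers by
strength. If only the receivers have channel state information, there may be
no such ranking, and exact results have required special fading distributions
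\cite{Jafarian,Lin}.

Tse and Yates \cite{TY} gave an approximation that holds for every pair of
fading distributions. They found the capacity region of a layered erasure BC,
derived an analogous outer bound for the Gaussian BC, and proved that binary
expansion superposition (BES) comes within 6.386 bits/s/Hz per user of that
bound. The $K$-user case is treated in \cite{YT}; the erasure result is
restated in \cite[Theorem~1]{LTD}. Yates and Lei \cite{YL} reduced the gap to
1.79 bits/s/Hz by using soft decisions and a special bound on the minimum mean
square error (MMSE) of a binary signal in uniform noise.\footnote{The accounts
of \cite{YT,YL}, including the constant 1.79, are from memory and have not been
checked against those texts. No proof below uses them.}

We reprove the erasure capacity theorem, the Gaussian outer bound and the gap
theorem of \cite{TY}. There are two simplifications.

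\begin{itemize}
\item \emph{The converse is a telescoping sum.} It is the same for both
channels and for any number of users. It does not use the capacity theorem
for degraded BCs, an auxiliary random variable, the relation between mutual
information and MMSE, or densities for the fading.

\item \emph{The gap is one conditional entropy.} Whichever layers a user is
given, its loss is at most the equivocation of all the layers above the noise
level. This quantity does not depend on the assignment, and two variance
calculations bound it. No layer is analyzed separately and no parameter is
optimized numerically. The resulting gap is 1.596 bits/s/Hz per user on the
complex channel.
\end{itemize}
A short supplement, Section~\ref{sec:hard}, treats the hard-decision receivers
of \cite{TY}.

The erasure model, the BES input, the greedy assignment of layers and the idea
of enhancing a user by a maximum of weighted tail probabilities all come from
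\cite{TY}. Generating several fading states from one uniform variable is a
standard coupling, used in this setting by Zhu and Guo \cite{ZhuGuo}. Our
entropy estimate is of the type introduced by Ozarow and Wyner \cite{OW}. Such
estimates have been combined with treating interference as noise on channels
without fading, for example in \cite{Dytso,ShaoQiu}. The random offset in
Section~\ref{sec:gap} is ordinary randomized rounding.

\section{Background and Definitions}\label{sec:background}

Both channels fit the following description. There is a set of \emph{levels}
$\Tcal$, equal to $\{0,\ldots,q\}$ or to $[0,\infty)$. Each $t\in\Tcal$
specifies a memoryless channel from the input $X$ to an output $Y^{(t)}$.
User $i\in\{1,\ldots,K\}$ observes $(T_i,Y^{(T_i)})$, where the level $T_i$ is
iid over time and independent of the input.

A code of length $m$ maps independent uniform private messages
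$W_1,\ldots,W_K$ to an input block $\Xv=(X[1],\ldots,X[m])$. The capacity
region $\Ccal$ is the closure of the set of achievable rate vectors. It is
convex by time sharing, and it is closed under reducing rates.

In both channels, for a constant $b$ that counts the bits per level, two
properties hold:
\begin{itemize}
\item[(A)] If $t'\le t$, then $Y^{(t')}$ can be simulated from $Y^{(t)}$ using
independent randomness.
\item[(B)] Every code satisfies $\sum_{k=1}^m I(X[k];Y^{(t)}[k])\le mbt$ for
all $t\in\Tcal$.
\end{itemize}

Let $\Fbar_i(t)=\Prob[T_i>t]$ for real $t\ge0$. For weights
$w=(w_1,\ldots,w_K)\ge0$, define
\begin{equation}\label{eq:Phi}
M(t)=\max_i w_i\Fbar_i(t),\qquad \Phi(w)=b\int_0^\infty M(t)\,dt .
\end{equation}
The outer bound will be
\begin{equation}
\Ocal=\{R\in[0,\infty)^K:\ w\cdot R\le\Phi(w)\text{ for all }w\ge0\}.
\end{equation}
We say that a region $\Acal$ is \emph{within $\Delta$ of $\Ocal$} if
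$(R-\Delta\one)^+\in\Acal$ for every $R\in\Ocal$. Here $\one=(1,\ldots,1)$ and
the positive part is taken in each coordinate. By convexity, it is enough to
compare weighted sum rates.

\begin{lemma}\label{lem:convex}
Let $\Acal\subseteq[0,\infty)^K$ be nonempty, closed, convex and closed under
reducing rates. If $\sup_{R\in\Acal}w\cdot R\ge\Phi(w)-\Delta\sum_iw_i$ for
all $w\ge0$, then $\Acal$ is within $\Delta$ of $\Ocal$.
\end{lemma}

The regions in \cite{TY} are described by their corner points. To translate,
suppose that each $\E T_i$ is finite. Let $\mathcal I_i(w)$ be the set of $t$
at which user $i$ attains the maximum in \eqref{eq:Phi}, with ties going to
the largest index, and put
\begin{equation}\label{eq:corner}
R_i^*(w)=b\int_{\mathcal I_i(w)}\Fbar_i(t)\,dt .
\end{equation}
Then $R^*(w)\in\Ocal$ and $w\cdot R^*(w)=\Phi(w)$. By Lemma~\ref{lem:convex}
with $\Delta=0$, the region $\Ocal$ is the closed convex hull of the boxes
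$0\le R\le R^*(w)$. For $K=2$ and $w=(1,\omega)$ these are the boxes of
\cite[Theorems 2 and 3]{TY}; letting $\omega\to\infty$ covers $w=(0,1)$.

We write $\log$ for the binary logarithm, $H_2$ for the binary entropy
function and $W^i$ for $(W_1,\ldots,W_i)$. Besides Fano's inequality, the
chain rule and data processing, we use two textbook facts \cite{Gallager}.
First, a complex random variable $A$ has $h(A)\le\log(\pi e\,\E|A|^2)$.
Second, on a memoryless point-to-point channel from $A$ to $Y$, a codebook
drawn iid from the distribution of $A$ has vanishing expected error
probability at every rate below $I(A;Y)$. The three lemmas are proved in the
appendix.

\section{Layered Erasure Broadcast Channel}

\subsection{Channel Model and Capacity}

The input is a string of bits $X=(B_1,\ldots,B_q)$, the levels are
$\{0,\ldots,q\}$, and $Y^{(t)}=B^t$ consists of the first $t$ bits. Properties
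(A) and (B) hold with $b=1$. Since $\Fbar_i(t)=\Prob[T_i\ge n]$ for
$t\in[n-1,n)$, the statement $\Ccal=\Ocal$ reads as follows.

\begin{theorem}[\cite{TY,YT}]\label{thm:erasure}
The capacity region of the layered erasure BC consists of the vectors $R\ge0$
such that
\[
\sum_{i=1}^K w_iR_i\le\sum_{n=1}^q\max_i w_i\Prob[T_i\ge n]
\qquad\text{for all }w\ge0 .
\]
\end{theorem}

\subsection{Layered Erasure BC: Achievability}

User $i$ receives bit $n$ through a binary erasure channel of capacity
$\Prob[T_i\ge n]$. As in \cite{TY}, give each bit to a user who maximizes
$w_i\Prob[T_i\ge n]$. The weighted sum rate is $\Phi(w)$, so
$\Ocal\subseteq\Ccal$ by Lemma~\ref{lem:convex}.

\subsection{Layered Erasure BC: Converse}\label{sec:converse}

We prove $\Ccal\subseteq\Ocal$ from (A) and (B) alone, so the proof will also
apply to the Gaussian channel. Fix $w\ge0$ with $\Phi(w)<\infty$, and label
the users so that $w_1\ge\cdots\ge w_K$. Define
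\[
\tau(u)=\inf\{t\ge0: M(t)\le u\},\qquad u>0 .
\]
The function $M$ is nonincreasing, right-continuous and tends to zero. Hence
$\tau$ is nonincreasing, takes its values in $\Tcal$, and satisfies
$\tau(u)>t$ exactly when $M(t)>u$. Slicing the area under $M$ horizontally
gives
\begin{equation}\label{eq:area}
b\int_0^\infty\tau(u)\,du=\Phi(w).
\end{equation}

For each $a>0$ we introduce a virtual receiver. At each time it draws a fresh
$U$, uniform on $(0,1)$, and observes
\[
V_a=\bigl(U,\,Y^{(\tau(aU))}\bigr).
\]
Property (A) gives two comparisons.
\begin{itemize}
\item[(i)] If $a\le a'$, then $V_{a'}$ can be simulated from $V_a$, because
$\tau(a'U)\le\tau(aU)$.
\item[(ii)] If $w_i>0$, then the observation of user $i$ can be simulated from
$V_{w_i}$. Indeed, $\inf\{t\ge0:\Fbar_i(t)\le U\}$ is distributed as $T_i$,
and it is at most $\tau(w_iU)$ because $w_i\Fbar_i\le M$.
\end{itemize}

Given a code of length $m$, let $\Vv_a=(V_a[1],\ldots,V_a[m])$. For
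$i=0,\ldots,K$, put
\[
J_i(a)=a\,I(\Xv;\Vv_a\mid W^i),\qquad J_i(0)=0 .
\]
We expand this by the chain rule, writing
$G_k=(W^i,V_a[1],\ldots,V_a[k-1])$. The channel is memoryless and $U[k]$ is
independent of $(\Xv,G_k)$, so
\begin{align}
J_i(a)&=a\sum_{k=1}^m\int_0^1
 I\bigl(X[k];Y^{(\tau(av))}[k]\bigm|G_k\bigr)\,dv\notag\\
&=\sum_{k=1}^m\int_0^a\Bigl[I\bigl(X[k];Y^{(\tau(u))}[k]\bigr)
 -I\bigl(G_k;Y^{(\tau(u))}[k]\bigr)\Bigr]du .\label{eq:chain}
\end{align}
The second line uses $u=av$ and the Markov chain $G_k\to X[k]\to Y^{(t)}[k]$.

The integrand in \eqref{eq:chain} is nonnegative. Increasing $a$ enlarges the
range of integration. By (i) it also degrades $G_k$, which can only reduce the
subtracted term. Moreover, if we drop that term, then (B) and \eqref{eq:area}
bound what remains by $m\Phi(w)$. Therefore
\begin{equation}\label{eq:mono}
J_i\text{ is nondecreasing},\qquad 0\le J_i\le m\Phi(w).
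\end{equation}

Now take codes of rates $R$ whose error probabilities vanish. If $w_i>0$, then
Fano's inequality, (ii) and the independence of the messages give
\[
m(R_i-\epsilon_m)\le I(W_i;\Vv_{w_i}\mid W^{i-1})
=I(\Xv;\Vv_{w_i}\mid W^{i-1})-I(\Xv;\Vv_{w_i}\mid W^{i}),
\]
where $\epsilon_m\to0$. Multiply by $w_i$ and sum over $i$. With $w_{K+1}=0$,
it follows from \eqref{eq:mono} that
\begin{align*}
m\sum_{i=1}^K w_i(R_i-\epsilon_m)
&\le\sum_{i=1}^K\bigl[J_{i-1}(w_i)-J_i(w_i)\bigr]\\
&\le\sum_{i=1}^K\bigl[J_{i-1}(w_i)-J_i(w_{i+1})\bigr]
=J_0(w_1)\le m\Phi(w).
\end{align*}
Thus $\Ccal\subseteq\Ocal$, which completes the proof of
Theorem~\ref{thm:erasure}.

\section{Fading Gaussian BC}

User $i$ now receives
\[
Y_i=\sqrt{S_i}\,e^{j\phi_i}X+Z_i,\qquad Z_i\sim\mathcal{CN}(0,1),
\]
and the complex input has average power at most one. The state $(S_i,\phi_i)$
is iid over time. It is known to receiver $i$ and unknown to the sender. The
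distribution of $S_i$ on $[0,\infty)$ is arbitrary.

Each receiver can undo its phase. The channel then has the form of
Section~\ref{sec:background}, with
\[
T_i=\tfrac12\log(1+S_i),\qquad Y^{(t)}=\sqrt s\,X+Z,\qquad 1+s=4^t .
\]
From here on, $s$ and $t$ are always related in this way.

\subsection{Fading Gaussian BC: Outer Bound}

Property (A) holds because a receiver can attenuate its signal and add noise.
Property (B) holds with $b=2$, since concavity of the logarithm gives
\[
\sum_{k=1}^m I(X[k];Y^{(t)}[k])\le\sum_{k=1}^m\log\bigl(1+s\,\E|X[k]|^2\bigr)
\le m\log(1+s)=2mt .
\]
Section~\ref{sec:converse} therefore shows that $\Ccal\subseteq\Ocal$.
Changing variables from $t$ to $s$ in \eqref{eq:Phi}, we obtain the outer
bound of \cite{TY}, for $K$ users.

\begin{theorem}\label{thm:outer}
Every $R$ in the capacity region of the fading Gaussian BC satisfies
\[
\sum_{i=1}^K w_iR_i\le\Phi(w)
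=\log e\int_0^\infty\frac{\max_i w_i\Prob[S_i\ge s]}{1+s}\,ds
\qquad\text{for all }w\ge0 .
\]
\end{theorem}

\subsection{Fading Gaussian BC: Achievability}

The BES input is
\begin{equation}\label{eq:BES}
X=\sqrt{3/2}\,\sum_{n=1}^\infty2^{-n}B_n ,
\end{equation}
where the \emph{layers} $B_n$ are independent and uniform on $\{\pm1\pm j\}$.
It has unit power and is uniform on a square of area $6$.

Partition the layers into sets $\Ncal_1,\ldots,\Ncal_K$. Give user $i$ an
independent iid codebook for the layers $B_{\Ncal_i}=(B_n:n\in\Ncal_i)$.
Averaged over the other codebooks, the remaining layers act as memoryless
noise. The point-to-point coding theorem then shows that the rates
\begin{equation}\label{eq:soft}
R_i=I\bigl(B_{\Ncal_i};Y^{(T_i)}\bigm|T_i\bigr),\qquad i=1,\ldots,K,
\end{equation}
can be approached simultaneously.\footnote{One may send data on finitely many
layers, fill the rest at random, and let the number of data layers grow. An
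infinite $R_i$ means that any finite rate is allowed. For the power
constraint, note that the transmitted block has energy at most $m(1+\eta)$
with probability tending to one. Replace the exceptional blocks by zero,
append $\lceil\eta m\rceil$ zeros to every block, and let $\eta\to0$.}

For an integer $N\ge0$, let
\[
L(N,t)=H(B^N\mid Y^{(t)})
\]
be the equivocation of the first $N$ layers at level $t$. Any subset of these
layers has two bits of entropy per layer, and its equivocation is at most
$L(N,t)$. Hence, for every partition,
\begin{equation}\label{eq:count}
I(B_{\Ncal_i};Y^{(t)})\ge2\,\bigl|\Ncal_i\cap[1,N]\bigr|-L(N,t).
\end{equation}
The following estimate is all that we need about the Gaussian noise.

\begin{lemma}\label{lem:equiv}
For every integer $N\ge0$ and every $t\ge0$,
\[
L(N,t)\le\log\frac{\pi e}{6}+\log\bigl(1+4^{N-t}\bigr).
\]
\end{lemma}

\section{Fading Gaussian BC: A Constant Gap Result}\label{sec:gap}

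\subsection{Soft Decisions}

Fix $w\ge0$ and an offset $\theta\in(0,1]$. Give layer $n$ to a user who
maximizes $w_i\Fbar_i(n-\theta)$. At level $t$, apply \eqref{eq:count} with
$N$ equal to
\[
N_\theta(t)=\#\{n\ge1:\ n-\theta<t\},
\]
which is either $\lfloor t\rfloor$ or $\lceil t\rceil$. We have
$\Prob[n\le N_\theta(T_i)]=\Fbar_i(n-\theta)$. Averaging \eqref{eq:count} over
$T_i$ and forming the weighted sum therefore gives
\begin{equation}\label{eq:sum}
\sum_i w_iR_i\ge2\sum_{n=1}^\infty M(n-\theta)
-\sum_i w_i\,\E\,L\bigl(N_\theta(T_i),T_i\bigr).
\end{equation}

This already proves a constant gap. At $\theta=1$ the first term on the right
is at least $\Phi(w)$, because $M$ is nonincreasing. By Lemma~\ref{lem:equiv},
each loss is at most $\log(5\pi e/6)<2.84$.

A smaller constant results if we average \eqref{eq:sum} over a uniform
$\theta$. The first term then averages to exactly $\Phi(w)$. For each fixed
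$t$, the rounding error $y=N_\theta(t)-t$ has mean zero and variance at most
$1/4$. Since $\cosh z\le e^{z^2/2}$,
\[
\log(1+4^y)=1+y+\log\cosh(y\ln2)\le1+y+\frac{\ln2}{2}\,y^2 .
\]
Lemma~\ref{lem:equiv} now gives, for every $t$,
\[
\int_0^1L\bigl(N_\theta(t),t\bigr)\,d\theta
\le\Delta:=\log\frac{\pi e}{3}+\frac{\ln2}{8}.
\]
So the supremum of $w\cdot R$ over partitions is at least
$\Phi(w)-\Delta\sum_iw_i$. We apply Lemma~\ref{lem:convex} to the closed
convex hull of the rate vectors lying below \eqref{eq:soft} for some
partition. Together with Theorem~\ref{thm:outer}, this proves the main result.

\begin{theorem}\label{thm:gap}
For any number of users and any fading distributions, the region achieved by
BES signaling and time sharing is within
\[
\log\frac{\pi e}{3}+\frac{\ln2}{8}<1.596\ \text{bits/s/Hz per user}
\]
of the outer bound $\Ocal$, and hence of the capacity region.
\end{theorem}

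\subsection{Hard Decisions}\label{sec:hard}

The gap in \cite{TY} is proved for a more restricted receiver. It reads off
the binary digits of the real and imaginary parts of $Y^{(t)}/\sqrt s$,
clipped to the range of the input, and it decodes each stream of digits
separately. To cover this receiver we need only change $L$.

Given its first $n$ digits, a real component of \eqref{eq:BES} is uniform on
an interval of length $\ell=\sqrt6\,2^{-n}$. Digit $n$ is read correctly
unless the noise moves the component out of this interval. A shift by $z$ does
so with probability $\min(1,|z|/\ell)$. The shift here is $\zeta/\sqrt{2s}$,
with $\zeta$ standard normal. Accordingly, put $p_n(0)=1/2$ and
\begin{equation}\label{eq:pn}
p_n(s)=\min\Bigl\{\frac12,\
\E\min\Bigl(1,\frac{2^n|\zeta|}{\sqrt{12s}}\Bigr)\Bigr\}
\le\frac{2^n}{\sqrt{6\pi s}},\qquad s>0,
\end{equation}
where the inequality uses $\E|\zeta|=\sqrt{2/\pi}$. By Fano's inequality, the
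decision carries at least $1-H_2(p_n(s))$ bits about the digit. These
receivers therefore achieve
\begin{equation}\label{eq:hard}
R_i=2\sum_{n\in\Ncal_i}\E\bigl[1-H_2(p_n(S_i))\bigr].
\end{equation}
These are exactly the rates of \cite[Theorem~4]{TY}. Indeed, with
$a=3s4^{-n}$ the expectation in \eqref{eq:pn} equals
$a^{-1/2}\int_0^{2\sqrt a}\Prob[\zeta>x]\,dx$, which is the function
$\epsilon_0(a)$ of that paper.

In a fixed state, discard the nonnegative terms with $n>N$ from
\eqref{eq:hard}. What remains is at least the right side of \eqref{eq:count},
with $L$ replaced by
\[
\hat L(N,t)=2\sum_{n=1}^NH_2(p_n(s)).
\]

\begin{lemma}\label{lem:hard}
If $N<t+1$, then $\hat L(N,t)\le4+\frac{34}{21}\log e<6.336$.
\end{lemma}

Thus \eqref{eq:sum} holds for the rates \eqref{eq:hard}, with $\hat L$ in
place of $L$. Taking $\theta=1$ and applying Lemmas~\ref{lem:hard}
and~\ref{lem:convex}, we obtain the gap theorem of \cite{TY} for its original
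scheme, with a slightly smaller constant.

\begin{theorem}\label{thm:hard}
For any number of users and any fading distributions, the region achieved by
time sharing among the hard-decision rates \eqref{eq:hard} is within $6.336$
bits/s/Hz per user of $\Ocal$, and hence of the capacity region.
\end{theorem}

\section{Conclusion}

The constant gap for fading broadcast channels follows from two elementary
facts. The scaled information $J_i(a)$ of a virtual receiver is monotone in
$a$, which makes the converse telescope. The layers above the noise level have
bounded joint equivocation, which limits every user's loss under every
assignment. Together they determine the layered erasure region exactly and the
Gaussian region to within 1.596 bits/s/Hz per user. We do not claim that this
constant is optimal.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
The set $D=\{x\in\mathbb R^K:x^+\in\Acal\}$ contains $\Acal$. It is closed,
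convex and stable under decreasing any coordinate. Suppose that $R\in\Ocal$
and $R-\Delta\one\notin D$. A separating hyperplane gives a vector $w$ with
\[
w\cdot(R-\Delta\one)>\sup_{x\in D}w\cdot x .
\]
The supremum is finite, which forces $w\ge0$. By hypothesis it is then at
least $\Phi(w)-\Delta\sum_iw_i$. Hence $w\cdot R>\Phi(w)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Write $Y=\sqrt sX+Z$. The estimate $\sqrt s\,Y/(1+s)$ of $X$ has mean square
error $1/(1+s)$, so $h(X\mid Y)\le\log(\pi e/(1+s))$. As $h(X)=\log6$ and
$h(Z)=\log(\pi e)$,
\[
h(Y)=h(X)+h(Z)-h(X\mid Y)\ge\log\bigl(6(1+s)\bigr).
\]
The layers after the $N$th have total power $4^{-N}$, so
$h(Y\mid B^N)\le\log\bigl(\pi e(1+s4^{-N})\bigr)$. Therefore
\[
L(N,t)=2N-h(Y)+h(Y\mid B^N)
\le\log\frac{\pi e}{6}+\log\frac{4^N+s}{1+s}.
\]
Since $1+s=4^t$, the last fraction is at most $1+4^{N-t}$.
\end{proof}

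\begin{proof}[Proof of Lemma~\ref{lem:hard}]
If $N\le3$, then $\hat L\le6$. If $N\ge4$, then
$s>4^{N-1}-1\ge\frac{63}{64}4^{N-1}$, so $6\pi s>4^{N+1}$. By \eqref{eq:pn},
$p_n(s)\le2^{n-N-1}$, and hence $\hat L\le2\sum_{r\ge1}H_2(2^{-r})$. The
series $-(1-p)\ln(1-p)=p-\sum_{k\ge2}p^k/(k(k-1))$ gives
\[
H_2(p)\le p\log\frac1p+\Bigl(p-\frac{p^2}{2}-\frac{p^3}{6}\Bigr)\log e .
\]
Summing over $p=2^{-r}$, we find
\[
\sum_{r\ge1}H_2(2^{-r})\le2+\Bigl(1-\frac16-\frac1{42}\Bigr)\log e
=2+\frac{17}{21}\log e .\qedhere
\]
\end{proof}

\end{document}
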